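\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,enumitem}
\usepackage[mathscr]{euscript}
\usepackage{parskip}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}

\renewenvironment{proof}{{\bf \noindent Proof.}}{\qed}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zent}{\mathcal{Z}}
\newcommand{\Part}{\mathscr{P}}
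\newcommand{\Types}{\mathscr{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\def\L{\mathcal{L}}
\def\1{\mathbf{1}}
\def\Id{\mathrm{Id}}
\def\cb{\mathrm{cb}}
\def\Aut{\mathrm{Aut}}
\def\Tr{\mathrm{Tr}}
\def\Prob{\mathrm{Prob}}
\def\wt{\,\overline{\otimes}\,}

\begin{document}

\title[Necessity of amenability for transference]{Necessity of amenability for the\\ transference of $L_p$-bounds to crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gonz\'alez-P\'erez proved that $L_p$-bounds for Herz-Schur multipliers pass to the crossed product of any amenable, trace-preserving action, and conjectured a converse. Let $1<p<\infty$ with $p\neq 2$, and let a countable group $\Gamma$ act on $(\M,\tau)$. We show that the inequality
\[
 \|\Id\rtimes T_m: L_p(\M\rtimes_\theta\Gamma)\to L_p(\M\rtimes_\theta\Gamma)\|_\cb\le C\,\|\Id_\M\otimes M_m\|_\cb ,
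\]
with any constant $C$, forces the existence of an equivariant unital positive map $\ell_\infty(\Gamma)\to\Zent(\M)$. For exact groups this turns the transference theorem into a characterization of amenable actions. For $\M=\CC$ it shows that Fourier-Schur transference fails on \emph{every} nonamenable discrete group, which was known for groups with a nonabelian free subgroup. We also show that every countable nonexact group has a nonamenable action for which transference holds. Thus the conjecture is true for $\Gamma$ precisely when $\Gamma$ is exact.
\end{abstract}

\maketitle

\section*{\bf Introduction}

This article asks whether amenability is needed in order to transfer $L_p$-bounds from Herz-Schur multipliers to group algebras and crossed products. We first fix the notation for $L_p$-spaces, multipliers and amenable actions. We then review the known results and state ours.

\subsection*{\it Noncommutative $L_p$-spaces and complete bounds.}
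All traces are normal, semifinite and faithful, and matrix algebras carry the unnormalized trace. We refer to \cite{PX03} for the spaces $L_p(\M)$ and their interpolation, and write $S_p$ for the Schatten classes. The c.b.\ norm of a map $T$ on $L_p(\M)$ is the supremum over $k$ of the norms of $\Id\otimes T$ on $L_p(M_k(\CC)\otimes\M)$. By density it also bounds $\Id\otimes T$ on $L_p(\Q\wt\M)$ for hyperfinite $\Q$, see \cite{Pis98}.

\subsection*{\it Crossed products.}
Unless we say otherwise, $\Gamma$ is a countable discrete group, $(\M,\tau)$ is a semifinite von Neumann algebra with separable predual and center $\Zent(\M)$, and $\theta:\Gamma\to\Aut(\M)$ preserves $\tau$. The crossed product $\M\rtimes_\theta\Gamma$ is generated by $\M$ and by unitaries $\lambda_g$ implementing $\theta$. Its trace is $\sum_g x_g\lambda_g\mapsto\tau(x_e)$. For $\M=\CC$ it is the group algebra $\L\Gamma$.

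\subsection*{\it Multipliers.}
A function $m:\Gamma\to\CC$ defines the Fourier multiplier $T_m\lambda_g=m(g)\lambda_g$, its extension $(\Id\rtimes T_m)(x\lambda_g)=m(g)x\lambda_g$, and the Herz-Schur multiplier $M_m e_{g,h}=m(gh^{-1})e_{g,h}$. For a kernel $\kappa:\Gamma\times\Gamma\to\CC$ let $\kappa\bullet A$ denote the entrywise product, and put
\[
 \|\kappa\|_{(p)}=\sup_{\R}\big\|A\mapsto\kappa\bullet A: L_p(\R\wt\B(\ell_2\Gamma))\to L_p(\R\wt\B(\ell_2\Gamma))\big\|,
\]
where $\R$ runs over all semifinite von Neumann algebras. We write $\|M_m\|_{(p)}$ when $\kappa(g,h)=m(gh^{-1})$. This number dominates the c.b.\ norms of $M_m$ and $\Id_\M\otimes M_m$ on $L_p$.

\subsection*{\it Amenable actions and exact groups.}
Write $\Zent(\M)=L_\infty(X_0,\nu_0)$. The action $\theta$ is \emph{amenable}, in the sense of Zimmer, iff for every finite $K\subset\Gamma$, every $\delta>0$ and every finite measure $\nu'\ll\nu_0$ there is a Borel map $x\mapsto\mu^x\in\Prob(\Gamma)$ with
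\begin{equation}\label{eq.amen}
 \sum_{g\in K}\int\|g\mu^x-\mu^{gx}\|_1\,d\nu'(x)<\delta ,
\end{equation}
see \cite[Section 1]{GP18}. By \cite{Oza00}, $\Gamma$ is \emph{exact} iff for all such $K$ and $\delta$ there are a finite set $R\subset\Gamma$ and a map $\Gamma\ni h\mapsto\mu^h\in\Prob(R)$ with
\begin{equation}\label{eq.exact}
 \sup_{h\in\Gamma}\,\sum_{g\in K}\|g\mu^h-\mu^{gh}\|_1\le\delta .
\end{equation}

\subsection*{\it Earlier work.}
Neuwirth and Ricard \cite{NR11} proved that $\|M_m\|_\cb\le\|T_m\|_\cb$ on $L_p$, with equality if $\Gamma$ is amenable. Caspers and de la Salle \cite{CdlS15} extended this to locally compact groups. Gonz\'alez-P\'erez \cite[Theorem 2.2]{GP18} passed from amenable groups to amenable actions. For such actions and $1\le p<\infty$ he constructed a complete isometry
\begin{equation}\label{eq.j}
 \begin{gathered}
 j_p:L_p(\M\rtimes_\theta\Gamma)\longrightarrow\prod_\U L_p(\M\wt\B(\ell_2\Gamma)),\\
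 j_p\,(\Id\rtimes T_m)=(\Id\otimes M_m)^\U\,j_p .
 \end{gathered}
\end{equation}
He conjectured that the existence of such a map for some $p\ne2$ implies that $\theta$ is amenable \cite[Conjecture 2.1]{GP18}. For $\M=\CC$ and even integers $p\geq4$ this had been shown in \cite{CdlS15}.

Ruling out the map \eqref{eq.j} does not rule out the norm inequality that it implies. The first counterexamples to that inequality were found recently by Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW26}, and were quantified by Arhancet \cite{Arh26}. They come from radial multipliers on trees. Among discrete groups they cover those containing $\FF_2$, and \cite{GPPW26} leaves open whether the equality $\|T_m\|_\cb=\|M_m\|_\cb$ implies amenability.

\subsection*{\it Summary.}
Our main result is a converse to the transference theorem. It assumes only the norm inequality, with an arbitrary constant.

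\begin{ltheorem}\label{thm.A}
Let $1<p<\infty$, $p\neq2$, and consider the following conditions.
\begin{enumerate}[label={\rm(\roman*)}]
\item The action $\theta$ is amenable.
\item There is a complete isometry $j_p$ satisfying \eqref{eq.j} for all finitely supported $m$.
\item There is $C<\infty$ such that, for all finitely supported $m$,
\[
 \|\Id\rtimes T_m\|_{\mathcal{CB}(L_p(\M\rtimes_\theta\Gamma))}\le C\,\|\Id\otimes M_m\|_{\mathcal{CB}(L_p(\M\wt\B(\ell_2\Gamma)))}.
\]
\item There is a $\Gamma$-equivariant unital positive map $\ell_\infty(\Gamma)\to\Zent(\M)$.
\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}. The four conditions are equivalent if $\Gamma$ is exact. They are also equivalent, for any $\Gamma$, if $\Zent(\M)$ has an invariant state.
\end{ltheorem}

The new implication is (iii)$\Rightarrow$(iv). Its case $\M=\CC$ answers the question of \cite{GPPW26}.

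\begin{lcorollary}\label{cor.B}
Let $\Gamma$ be any discrete group and $1<p<\infty$, $p\ne2$. Then $\Gamma$ is amenable iff $T_m$ is completely bounded on $L_p(\L\Gamma)$ whenever $M_m$ is completely bounded on $S_p(\ell_2\Gamma)$.
\end{lcorollary}

Exactness cannot be removed from Theorem \ref{thm.A}, because the transference theorem extends to some nonamenable actions.

\begin{ltheorem}\label{thm.C}
Every countable nonexact group has a nonamenable measure-preserving action on a standard $\sigma$-finite space $(X,\nu)$ such that {\rm(ii)} holds for $\M=L_\infty(X,\nu)$ and all $1\le p<\infty$.
\end{ltheorem}

So, for each $p\in(1,\infty)\setminus\{2\}$, the conjecture of \cite{GP18} holds for all the actions of $\Gamma$ considered here iff $\Gamma$ is exact. We do not treat nondiscrete groups, and we do not decide whether (iv) implies (iii) for nonexact groups.

Let us describe the proof of (iii)$\Rightarrow$(iv) for $p>2$. In Section \ref{S1} we show that the failure of (iv) gives a graph of large degree whose edges can be assigned to their endpoints so that almost every vertex receives only a small fraction of its edges. This replaces the tree. In Section \ref{S2} we build a symbol $m=m_0+\dots+m_n$ on paths of length $n$. In the crossed product a single element nearly norms all the $m_k$, with disjointly supported images, which gains a factor $(n+1)^{1/p}$. In Section \ref{S3} we show that the Schur multiplier of $m_k$ is negligible except on those paths whose edges are all assigned away from the $k$-th vertex. These sets of paths are disjoint, and as a result the Schur norm gains at most $(n+1)^{1/q}$, for any fixed even $q>p$. Section \ref{S4} contains the proof of Theorem \ref{thm.C}.

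\section{\bf Orientations of nonamenable actions}\label{S1}

In Sections \ref{S1} and \ref{S2}, and in Section \ref{S3} up to Theorem \ref{thm.main}, \emph{we assume that condition {\rm(iv)} fails}. In particular $\Gamma$ is nonamenable, since an invariant mean would give (iv). We write $[d]=\{1,\dots,d\}$.

Realize the action on $\Zent(\M)=L_\infty(X_0,\nu_0)$ as a nonsingular Borel action on a standard space, and let $(X,\nu)$ be its Maharam extension. Thus $X=X_0\times\RR$, the measure $\nu=\nu_0\otimes e^t dt$ is invariant, and the action commutes with the translations in $t$. A weak-$\ast$ cluster point of the averages of these translations over $[-T,T]$, as $T\to\infty$, is an equivariant unital positive map $L_\infty(X)\to\Zent(\M)$. Hence there is no such map $\ell_\infty(\Gamma)\to L_\infty(X)$.

Call an invariant Borel set $E\subset X$ \emph{tame} if there is an equivariant unital positive map $\ell_\infty(\Gamma)\to L_\infty(E)$. Invariant subsets and countable unions of tame sets are tame. So there is a largest tame set modulo null sets, and its complement is not null. Fix a Borel set $Y$ of finite positive measure in this complement, and rescale $\nu$ so that $\nu(Y)=1$.

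Let $\A$ be the algebra of finite unions of Borel rectangles in $Y\times\Gamma$. A \emph{move} is a map
\[
 \phi(y,h)=(\omega(y)y,\ \omega(y)h),
\]
where $\omega:Y\to\Gamma$ is Borel with finite range and $y\mapsto\omega(y)y$ is a bijection of $Y$. That bijection preserves $\nu$ and is also denoted by $\phi$. The moves form a group $\G$ which preserves $\A$. By a \emph{charge} we mean a finitely additive, finite, positive measure on $\A$, or equivalently a Radon measure on the Stone space of $\A$. Its \emph{marginal} is $E\mapsto\rho(E\times\Gamma)$.

\begin{lemma}\label{lem.nocharge}
The only $\G$-invariant charge with marginal at most $\nu$ is $0$.
\end{lemma}

\begin{proof}
Such a charge $\rho$ defines a positive map $\Psi:\ell_\infty(\Gamma)\to L_\infty(Y)$ by $\int_E\Psi(\varphi)\,d\nu=\int \1_E\otimes\varphi\,d\rho$. Given $g\in\Gamma$, cover $Y\cap g^{-1}Y$ by countably many Borel subsets $E$, each of which is either fixed pointwise by $g$ or disjoint from $gE$. For each of them there is a move with $\omega=g$ on $E$: put $\omega=g^{-1}$ on $gE\setminus E$ and $\omega=e$ elsewhere. Invariance under these moves gives
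\[
 \Psi(g\varphi)(gy)=\Psi(\varphi)(y)\qquad\text{for a.e. }y\in Y\cap g^{-1}Y .
\]
Let $Y_0=\{\Psi(\1)>0\}$. By this identity the formula $\Phi(\varphi)(gy)=\Psi(g^{-1}\varphi)(y)/\Psi(\1)(y)$, for $y\in Y_0$, defines an equivariant unital positive map into $L_\infty(\Gamma Y_0)$. Thus $\Gamma Y_0$ is tame, so $Y_0$ is null and $\rho=0$.
\end{proof}

We will use the following standard estimate twice. Let $S$ be a nonempty finite symmetric subset of a group and $\mu_S=\frac12\delta_e+\frac1{2|S|}\sum_{g\in S}\delta_g$. Let $\pi$ be a unitary representation, $\psi$ a unit vector and $\psi_\ell=\pi(\mu_S)^\ell\psi$. Since $0\le\pi(\mu_S)\le1$, the spectral theorem gives
\begin{equation}\label{eq.lazy}
 \sum_{g\in S}\|\pi(g)\psi_\ell-\psi_\ell\|^2=4|S|\,\big\langle(1-\pi(\mu_S))\pi(\mu_S)^{2\ell}\psi,\psi\big\rangle\le\frac{2|S|}{\ell}.
\end{equation}

The next proposition is a version for actions of the splitting of an invariant kernel into a part with sparse rows and a part with sparse columns. Such splittings underlie the characterizations of amenability by Littlewood functions, see \cite{Boz85,Wys88,Pis95}.

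\begin{proposition}\label{prp.orient}
For every $\eps>0$ there are $d\ge1/\eps$, moves $\phi_1,\dots,\phi_d$, sets $\Omega_1,\dots,\Omega_d\in\A$ and a Borel set $Y'\subset Y$ with $\nu(Y\setminus Y')\le\eps$, such that for all $(y,h)\in Y'\times\Gamma$
\begin{equation}\label{eq.orient}
 \#\{s:(y,h)\in\Omega_s\}+\#\{s:\phi_s^{-1}(y,h)\notin\Omega_s\}\le\eps d .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the weak-$\ast$ compact convex set of charges with marginal $\nu|_Y$, and let $\delta=\eps^2/4$. We claim that there is a list of moves, possibly with repetitions, such that
\begin{equation}\label{eq.overlap}
 \frac1d\sum_{s=1}^d\|\rho\wedge\phi_s\rho\|\le\delta\qquad\text{for all }\rho\in\mathcal S .
\end{equation}
Suppose not. Let $S\subset\G$ be finite and symmetric, and let $\ell\ge1$. The measure $\mu_S^{*2\ell}$ has rational weights, so some $\rho\in\mathcal S$ satisfies $\sum_\phi\mu_S^{*2\ell}(\phi)\|\rho\wedge\phi\rho\|>\delta$. Choose a finite measure $\tilde\rho\gg\rho$ on the Stone space which is quasi-invariant under the countable group $\langle S\rangle$. Let $\pi$ be the Koopman representation on $L_2(\tilde\rho)$, let $\psi=(d\rho/d\tilde\rho)^{1/2}$, and put $\rho_\ell=\psi_\ell^2\,\tilde\rho$.

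As $\min(a,b)\le\sqrt{ab}$, we have $\|\rho_\ell\|=\langle\pi(\mu_S)^{2\ell}\psi,\psi\rangle>\delta$. By Jensen's inequality $\rho_\ell\le\sum_\phi\mu_S^{*\ell}(\phi)\,\phi\rho$, so the marginal of $\rho_\ell$ is at most $\nu$. By \eqref{eq.lazy}, $\|\phi\rho_\ell-\rho_\ell\|\le2(2|S|/\ell)^{1/2}$ for $\phi\in S$. Taking cluster points, first as $\ell\to\infty$ and then as $S$ increases to $\G$, contradicts Lemma \ref{lem.nocharge}. This proves \eqref{eq.overlap}. Repeating the list, we may assume that $d\geq1/\eps$.

For a $d$-tuple $F$ of $\A$-simple functions with values in $[0,1]$, put
\[
 D_F=\frac1d\sum_{s=1}^d\big(F_s+(1-F_s)\circ\phi_s^{-1}\big).
\]
For fixed $\rho$, the infimum over $F$ of $\int D_F\,d\rho$ is the left side of \eqref{eq.overlap}. By the minimax theorem there is one $F$ with $\int D_F\,d\rho\le2\delta$ for all $\rho\in\mathcal S$. Since $D_F$ is simple, $\max_hD_F(y,h)$ is attained at $h=h(y)$ for a Borel function with finite range. Taking for $\rho$ the image of $\nu|_Y$ under $y\mapsto(y,h(y))$ gives $\int_Y\max_hD_F(y,h)\,d\nu\le2\delta$. It remains to set $\Omega_s=\{F_s\ge\frac12\}$ and $Y'=\{y:\max_hD_F(y,h)\le\eps/2\}$, and to apply Markov's inequality.
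\end{proof}

We now reduce these data to finite ones. Fix $n\ge1$ and $\eps>0$ with
\begin{equation}\label{eq.eps}
 (n+1)\sqrt\eps\le\tfrac12 ,
\end{equation}
and apply Proposition \ref{prp.orient}. Let $\omega_s$ be the function that defines $\phi_s$. Choose a finite Borel partition $\Part_0$ of $Y$ such that $\1_{Y'}$, all the $\omega_s$ and all the slices $y\mapsto\{h:(y,h)\in\Omega_s\}$ are constant on its atoms. Let $\Part_{l+1}$ be the common refinement of $\Part_l$ and all the $\phi_s^{\pm1}\Part_l$. The nonempty atoms of $\Part_n$ are called \emph{types}, and they form a finite set $\Types$.

A \emph{letter} is a triple $f=(t,s,t')\in\Types\times[d]\times\Types$ with $t\cap\phi_st'\neq\emptyset$. Let $g(f)\in\Gamma$ be the value of $\omega_s$ on $t'$, and extend $g$ multiplicatively to words. A \emph{path} is a word
\[
 w=f_1\cdots f_n,\qquad f_l=(t_{l-1},s_l,t_l),\qquad t_0,\dots,t_n\subset Y' .
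\]
Its \emph{label} is $\bs=(s_1,\dots,s_n)$. Given a path and $h_n\in\Gamma$, put $h_{l-1}=g(f_l)h_l$ and define the \emph{pattern}
\[
 J(w,h_n)=\{l\in[n]: t_l\times\{h_l\}\subset\Omega_{s_l}\}.
\]
For $0\le k\le n$ let $J_k=\{k+1,\dots,n\}$.

\begin{lemma}\label{lem.count}
Fix $0\le k\le n$, a subset $J\ne J_k$ of $[n]$, a type $t$ and $h\in\Gamma$. Let $(w,h_n)$ run over the pairs with pattern $J$ and $(t_k,h_k)=(t,h)$. If $(s_1,\dots,s_k)$ takes $D_1$ values and $(s_{k+1},\dots,s_n)$ takes $D_2$ values, then $D_1D_2\le\eps d^n$.
\end{lemma}

\begin{proof}
Fix $y_k\in t$. For each such pair define $y_0,\dots,y_n$ by $y_{l-1}=\phi_{s_l}y_l$. The maps $\phi_s^{\pm1}$ send each atom of $\Part_{r+1}$ into an atom of $\Part_r$, and $t_{l-1}\cap\phi_{s_l}t_l\ne\emptyset$. By induction on $|l-k|$, the point $y_l$ and the set $t_l$ lie in the same atom of $\Part_{n-|l-k|}$, hence of $\Part_0$. It follows that $y_l\in Y'$, that $(y_{l-1},h_{l-1})=\phi_{s_l}(y_l,h_l)$, and that $l\in J$ iff $(y_l,h_l)\in\Omega_{s_l}$.

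Suppose that some $l\le k$ lies in $J$. The point $(y_l,h_l)$ is determined by $s_{l+1},\dots,s_k$, and \eqref{eq.orient} then leaves at most $\eps d$ choices for $s_l$. So $D_1\le\eps d^k$. Otherwise some $l>k$ is not in $J$. The point $(y_{l-1},h_{l-1})$ is determined by $s_{k+1},\dots,s_{l-1}$, and its image under $\phi_{s_l}^{-1}$ is not in $\Omega_{s_l}$. So $D_2\le\eps d^{n-k}$, again by \eqref{eq.orient}.
\end{proof}

\section{\bf A multiplier on the crossed product}\label{S2}

Fix $2<p<\infty$ and an even integer $q>p$. Let $\FF$ be the free group on the set of letters. By residual finiteness there is a homomorphism $\sigma:\FF\to Z$ onto a finite group whose kernel has no nontrivial element of length at most $nq$. For an integer $N$ put
\[
 I=\ZZ_N\times\ZZ_{d+1}^n\times Z\times\Types,\qquad L=Nd^n .
\]
Both $|I|$ and $L$ are proportional to $N$, so we can fix $N$ large enough that
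\begin{equation}\label{eq.N}
 2\,|I|^{\frac12-\frac2q}\le(\eps L)^{\frac12-\frac1q}.
\end{equation}
We always write $i=(\alpha,a,z,t)$ and $j=(\beta,b,z',t')$ for elements of $I$. The pair $(i,j)$ is \emph{linked} if there is a path $w$ with $\sigma(w)=zz'^{-1}$, $t_0=t$ and $t_n=t'$. This path is unique, and we denote it by $w(i,j)$. Let $K\subset\Gamma$ consist of the elements $g(u)^{\pm1}$, for $u$ a word of length at most $n$ in the letters.

We now place the linked pairs inside $\Gamma$ in general position. Encoding matrices on product sets is a familiar device, see \cite{Har99,NR11}. Condition (d) below is what will suppress the transposed matrix, which cannot be neglected in abelian groups.

\begin{lemma}\label{lem.generic}
There are $\xi_i,\eta_j\in\Gamma$, for $i,j\in I$, such that the elements
\[
 \gamma_{ij}=\xi_i\,g(w(i,j))\,\eta_j^{-1},\qquad (i,j)\text{ linked},
\]
satisfy the following conditions whenever the terms are defined.
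\begin{enumerate}[label={\rm(\alph*)}]
\item The sets $\xi_iK$ are pairwise disjoint, and so are the sets $\eta_jK$.
\item The $\gamma_{ij}$ are pairwise distinct.
\item $\gamma_{i_1j_1}^{-1}\gamma_{i_2j_2}\cdots\gamma_{i_{q-1}j_{q-1}}^{-1}\gamma_{i_qj_q}\ne e$ if $i_1,\dots,i_q$ are pairwise distinct, or if $j_1,\dots,j_q$ are.
\item $\gamma_{ij}\gamma_{ij'}^{-1}\ne\gamma_{i'j}\gamma_{i'j'}^{-1}$ if $i\neq i'$ and $j\ne j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\supset K$ be a finite symmetric set generating a nonamenable subgroup $\Gamma_0$. We use the known fact that long random walks give uniformly small mass to cosets of infinite index, cf.\ \cite{Toi20}, and recall the argument. If $H<\Gamma_0$ has infinite index, apply \eqref{eq.lazy} to $\psi=\delta_H\in\ell_2(\Gamma_0/H)$. The function $\psi_\ell(xH)=\mu_S^{*\ell}(xH)$ has sum $1$ and varies by at most $(2|S|/\ell)^{1/2}$ along the edges of an infinite connected graph. Hence $\psi_\ell\le k^{-1}+k(2|S|/\ell)^{1/2}$ for every $k\geq 1$. Given $\delta>0$, we may therefore fix $\ell$ so that $\mu_S^{*\ell}(xH)\le\delta$ for all such $H$ and all $x$.

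Choose the $\xi_i$ and $\eta_j$ independently with law $\mu_S^{*\ell}$. Each way in which (a), (b) or (c) can fail is an equation in which some variable occurs exactly once. Conditioning on the other variables shows that it has probability at most $\delta$.

The left side of (d) is $\xi_ih\xi_i^{-1}$, where $h=g\,\eta_j^{-1}\eta_{j'}\,g'$ for some fixed $g,g'\in K$. The right side does not involve $\xi_i$. The elements of $\Gamma_0$ with finite conjugacy class form an amenable normal subgroup, which must have infinite index. So $h$ lies in that subgroup with probability at most $\delta$. If it does not, its centralizer has infinite index, and equality in (d) confines $\xi_i$ to one coset of that centralizer. Thus each instance of (d) fails with probability at most $2\delta$. The number of conditions does not depend on $\delta$, and the lemma follows by taking $\delta$ small.
\end{proof}

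Let $\zeta_r=e^{2\pi\sqrt{-1}/r}$. For $\bs\in\ZZ_{d+1}^n$ we regard the character $\chi_\bs(a)=\zeta_{d+1}^{\,a\cdot\bs}$ as a column vector. Labels are viewed as elements of $\ZZ_{d+1}^n$ with no zero coordinate, and we put $\bs^{\le k}=(s_1,\dots,s_k,0,\dots,0)$ and $\bs^{>k}=\bs-\bs^{\le k}$. If $w(i,j)$ has label $\bs$, define
\begin{equation}\label{eq.m}
 m_k(\gamma_{ij})=\zeta_N^{\alpha\beta}\ \overline{\chi_{\bs^{>k}}(a)}\ \overline{\chi_{\bs^{\le k}}(b)},\qquad 0\le k\le n .
\end{equation}
Let $m_k$ vanish elsewhere, and set $m=\sum_{k=0}^nm_k$.

\begin{proposition}\label{prp.lower}
On $L_p(\M\rtimes_\theta\Gamma)$ we have $\|\Id\rtimes T_m\|_\cb\ge\frac12(n+1)^{\frac1p}L^{\frac12-\frac1p}$.
\end{proposition}

\begin{proof}
Tensoring $\M$ with the hyperfinite $\mathrm{II}_\infty$ factor, with the trivial action, changes neither the center nor the c.b.\ norm. So we assume that $\M$ is of type $\mathrm{II}_\infty$. A projection $P\in\M$ of finite trace defines a normal positive functional $\tau_P=\tau(\,\cdot\,P)$ on $\Zent(\M)$. By the dimension theory of type $\mathrm{II}_\infty$ algebras \cite[Chapter V]{Tak79}, every normal positive functional on $\Zent(\M)$ arises in this way, $\tau_P=\tau_{Q}$ implies $P\sim Q$, and every decomposition of $\tau_P$ into finitely many positive summands comes from a decomposition of $P$. A set $E\subset Y$ also defines such a functional, $\nu_E=\int_E\cdot\,d\nu$. Both assignments are equivariant.

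For each type $t$ choose $P_t$ with $\tau_{P_t}=\nu_t$. Fix $s\in[d]$, and let $f=(t,s,t')$ range over the letters with middle entry $s$. Split each $P_{t'}$ into projections $P_f^{\rm in}$ with functionals $\nu_{t'\cap\phi_s^{-1}t}$. Split each $P_t$ into projections $P_f^{\rm out}$ with functionals $\nu_{t\cap\phi_st'}$. Since $g(f)$ maps the first set onto the second, $\theta_{g(f)}(P^{\rm in}_f)\sim P_f^{\rm out}$. Hence there is $U_f\in\M\lambda_{g(f)}$ with $U_f^*U_f=P_f^{\rm in}$ and $U_fU_f^*=P_f^{\rm out}$. Let $\lambda^Z$ be the regular representation of $Z$, and put
\[
 V_s=\sum_{f=(t,s,t')}\lambda^Z_{\sigma(f)}\otimes e_{tt'}\otimes U_f,\qquad P=\1\otimes\sum_te_{tt}\otimes P_t .
\]
Then $V_s^*V_s=V_sV_s^*=P$, and $P$ has trace $|Z|$. Define $P'$ like $P$, summing only over $t\subset Y'$, so that $\|P-P'\|_2\le(\eps|Z|)^{1/2}$. With $U_w=U_{f_1}\cdots U_{f_n}$ we have
\[
 W_\bs:=P'V_{s_1}P'\cdots P'V_{s_n}P'=\sum_{w\text{ path with label }\bs}\lambda^Z_{\sigma(w)}\otimes e_{t_0t_n}\otimes U_w .
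\]
Replacing the $n+1$ factors $P'$ by $P$ one at a time and using \eqref{eq.eps}, we obtain
\begin{equation}\label{eq.W}
 \|W_\bs\|_p\le|Z|^{\frac1p},\qquad\|W_\bs\|_2\ge\tfrac12|Z|^{\frac12}.
\end{equation}

We test the multiplier on
\[
 x=\sum_{(i,j)\text{ linked}}\zeta_N^{-\alpha\beta}\chi_\bs(a)\chi_\bs(b)\ e_{ij}\otimes\lambda_{\xi_i}U_{w(i,j)}\lambda_{\eta_j}^*,
\]
where $\bs$ is the label of $w(i,j)$. The $(i,j)$ entry lies in $\M\lambda_{\gamma_{ij}}$. After removing the diagonal unitaries formed by the $\lambda_{\xi_i}$ and the $\lambda_{\eta_j}$, the element $x$ and its image $x'$ under the amplification of $\Id\rtimes T_m$ become, respectively,
\[
 [\zeta_N^{-\alpha\beta}]_{\alpha,\beta}\otimes\sum_{\bs\in[d]^n}\chi_\bs\chi_\bs^{\mathsf T}\otimes W_\bs
 \quad\text{and}\quad
 [\,1\,]_{\alpha,\beta}\otimes\sum_{k=0}^n\sum_{\bs\in[d]^n}\chi_{\bs^{\le k}}\chi_{\bs^{>k}}^{\mathsf T}\otimes W_\bs .
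\]
Distinct characters are orthogonal vectors of length $(d+1)^{n/2}$. Therefore
\[
 \|x\|_p\le N^{\frac12+\frac1p}\,(d+1)^n\,(d^n|Z|)^{\frac1p}.
\]
Each of $\bs^{\le k}$ and $\bs^{>k}$ determines $k$. So the $n+1$ summands of $x'$ have orthogonal left supports and orthogonal right supports, and
\[
 \|x'\|_p=N(d+1)^n\Big(\sum_{k=0}^n\|\mathbf W_k\|_p^p\Big)^{\frac1p},\qquad\mathbf W_k=[W_\bs]_{(s_1,\dots,s_k),(s_{k+1},\dots,s_n)}.
\]
The matrix $\mathbf W_k$ is a column times $P$ times a row, so its support has trace at most $|Z|$. H\"older's inequality and \eqref{eq.W} give
\[
 \|\mathbf W_k\|_p\ge|Z|^{\frac1p-\frac12}\|\mathbf W_k\|_2\ge\tfrac12\,d^{\frac n2}|Z|^{\frac1p}.
\]
Dividing $\|x'\|_p$ by $\|x\|_p$ gives the result.
\end{proof}

\section{\bf The converse of transference}\label{S3}

We now estimate $\|M_m\|_{(p)}$. By density it suffices to consider matrices $A$ supported in a fixed finite subset of $\Gamma\times\Gamma$, with entries in an algebra $\R$ of finite trace. No bound below depends on that subset or on $\R$.

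Call a kernel $\kappa$ \emph{admissible} if $|\kappa|\le1$ and $\kappa(x,x')=0$ unless $xx'^{-1}$ is one of the $\gamma_{ij}$. For such a kernel let $B_{ij}$ be the part of $\kappa\bullet A$ supported on the diagonal $xx'^{-1}=\gamma_{ij}$, and let $B_{ij}=0$ if $(i,j)$ is not linked. For a path $w$ put
\[
 b_w=\sum_{(i,j):\,w(i,j)=w}e_{ij}\otimes\lambda_{\xi_i}^*B_{ij}\lambda_{\eta_j},
\]
and put $b_w=0$ for the other words of length $n$. Here and below, words contain no inverses of letters. We define the \emph{free lift} and its \emph{cuts}, for $0\le c\le n$, by
\[
 \Lambda_\kappa(A)=\sum_wb_w\otimes\lambda^\FF_w,\qquad C^c_\kappa(A)=[b_{uv}]_{|u|=c,\ |v|=n-c}.
\]
All of these maps are linear in $A$ and contractive on $L_2$.

We use the following inequality of Pisier \cite{Pis00}. For even $q$ there is $c_q\ge1$ such that, if a finite family $(x_i)$ in a tracial $L_q$-space satisfies $\tau(x_{i_1}^*x_{i_2}\cdots x_{i_{q-1}}^*x_{i_q})=0$ for all pairwise distinct $i_1,\dots,i_q$, then
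\begin{equation}\label{eq.pisier}
 \Big\|\sum_ix_i\Big\|_q\le c_q\max\Big\{\Big\|\sum_ie_{i1}\otimes x_i\Big\|_q,\ \Big\|\sum_ie_{1i}\otimes x_i\Big\|_q\Big\}.
\end{equation}

\begin{lemma}\label{lem.lift}
If $\kappa$ is admissible, then
\[
 \|\kappa\bullet A\|_q\le c_q^2\max\big\{\|\Lambda_\kappa(A)\|_q,\ (\eps L)^{\frac12-\frac1q}\|A\|_q\big\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem.generic}(b), $\kappa\bullet A=\sum_{i,j}B_{ij}$. By (c) we can apply \eqref{eq.pisier} in the index $i$ and then in the index $j$. So $\|\kappa\bullet A\|_q$ is at most $c_q^2$ times the largest of the $L_q$-norms of
\[
 \sum_{i,j}e_{(i,j),1}\otimes B_{ij},\quad\sum_{i,j}e_{1,(i,j)}\otimes B_{ij},\quad B^\flat=\sum_{i,j}e_{ji}\otimes B_{ij},\quad\sum_{i,j}e_{ij}\otimes B_{ij}.
\]
Let $E$ be the conditional expectation onto the diagonal of $\R\wt\B(\ell_2\Gamma)$. Then
\begin{equation}\label{eq.rowcol}
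 \sum_{i,j}B_{ij}^*B_{ij}\le E(A^*A),\qquad\sum_{i,j}B_{ij}B_{ij}^*\le E(AA^*),
\end{equation}
so the first two norms are at most $\|A\|_q$. Note that $\eps L\geq1$.

By \eqref{eq.rowcol} each row of $B^\flat$ has operator norm at most $\|A\|_\infty$, and hence $\|B^\flat\|_\infty\le|I|^{1/2}\|A\|_\infty$. For fixed $j\ne j'$, the products $B_{ij}B_{ij'}^*$ lie on distinct diagonals by (d), so they are orthogonal in $L_2$. Therefore
\[
 \|B^\flat\|_4^4=\sum_{j,j'}\Big\|\sum_iB_{ij}B_{ij'}^*\Big\|_2^2\le\sum_j\Big\|\sum_iB_{ij}B_{ij}^*\Big\|_2^2+\sum_i\Big\|\sum_jB_{ij}^*B_{ij}\Big\|_2^2 .
\]
For positive operators $\sum\|x_j\|_2^2\le\|\sum x_j\|_2^2$, so \eqref{eq.rowcol} bounds the right side by $2\|A\|_4^4$. Interpolation gives $\|B^\flat\|_q\le2|I|^{1/2-2/q}\|A\|_q$, and \eqref{eq.N} applies.

The fourth norm equals $\|\sum_wb_w\|_q$. Looking at the $Z$-coordinates of the indices, we see that $b_{w_1}^*b_{w_2}\cdots b_{w_{q-1}}^*b_{w_q}$ has trace zero unless $\sigma(w_1^{-1}w_2\cdots w_{q-1}^{-1}w_q)=e$. By the choice of $\sigma$, that holds only if the word is trivial in $\FF$. Expanding the $q$-th powers gives $\|\sum_wb_w\|_q=\|\Lambda_\kappa(A)\|_q$.
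\end{proof}

The first inequality in the next lemma is the operator-valued Haagerup inequality of Buchholz \cite{Buc99}, in the simple case of positive words.

\begin{lemma}\label{lem.free}
Let $\Lambda=\sum_wb_w\otimes\lambda_w^\FF$ and $\Lambda'=\sum_wb'_w\otimes\lambda_w^\FF$ have cuts $C^c$ and $C'^c$. Then
\[
 \|\Lambda\|_\infty\le\sum_{c=0}^n\|C^c\|_\infty,\qquad
 \max\big\{\|\Lambda\Lambda'^*\|_2^2,\|\Lambda^*\Lambda'\|_2^2\big\}\le\sum_{c=0}^n\|C^c\|_4^2\,\|C'^c\|_4^2 .
\]
\end{lemma}

\begin{proof}
Write $\lambda^\FF_f=\lambda_f^++\lambda_f^-$, where $\lambda_f^-$ is the restriction to the span of the reduced words that begin with $f^{-1}$. Extend $\lambda^\pm$ multiplicatively. As $\lambda_f^-\lambda_{f'}^+=0$, we have $\lambda^\FF_w=\sum_{uv=w}\lambda_u^+\lambda_v^-$. For fixed $c$, the contractions $\lambda_u^+$ with $|u|=c$ have orthogonal ranges, and the $\lambda_v^-$ with $|v|=n-c$ have orthogonal supports. Hence $\|\sum_{u,v}b_{uv}\otimes\lambda_u^+\lambda_v^-\|_\infty\le\|C^c\|_\infty$, which gives the first inequality.

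The reduced form of $ww'^{-1}$ is $uu'^{-1}$ with $|u|=|u'|=c$ for some $c$. The coefficient of $\Lambda\Lambda'^*$ at this element is $\sum_vb_{uv}b_{u'v}'^*$, the $(u,u')$ entry of $C^c(C'^c)^*$. So $\|\Lambda\Lambda'^*\|_2^2\le\sum_c\|C^c(C'^c)^*\|_2^2$, and H\"older's inequality applies. The product $\Lambda^*\Lambda'$ is treated in the same way, using $(C^c)^*C'^c$.
\end{proof}

We split the kernel of $M_m$ according to patterns. This splitting is not translation invariant, and it has no counterpart for $T_m$. For $0\le k\le n$ and $J\subset[n]$ define the admissible kernel
\[
 \kappa_{k,J}(x,x')=\begin{cases}m_k(\gamma_{ij})&\text{if }xx'^{-1}=\gamma_{ij}\text{ and }J\big(w(i,j),\eta_j^{-1}x'\big)=J,\\0&\text{otherwise.}\end{cases}
\]
Then $m(xx'^{-1})=\sum_{k,J}\kappa_{k,J}(x,x')$.

\begin{lemma}\label{lem.cut}
For $2\le r\le\infty$ and all $c,k,J$ we have $\|C^c_{\kappa_{k,J}}(A)\|_r\le L^{\frac12-\frac1r}\|A\|_r$. Unless $c=k$ and $J=J_k$, the same holds with $\eps L$ in place of $L$.
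\end{lemma}

\begin{proof}
By interpolation it suffices to treat $r=\infty$. View the cut as a matrix over $\R$ with rows $(u,i,h_0)$ and columns $(v,j,h_n)$. An entry vanishes unless $w(i,j)=uv$ and $h_0=g(uv)h_n$. In that case it equals $(\kappa_{k,J}\bullet A)(\xi_ih_0,\eta_jh_n)$, and the triple
\[
 t_c,\qquad z_c=\sigma(u)^{-1}z=\sigma(v)z',\qquad h_c=g(u)^{-1}h_0=g(v)h_n
\]
can be read from the row alone, and also from the column alone. (If $u$ or $v$ is empty, $t_c$ is the type coordinate of $i$ or $j$.) So the cut is a direct sum of blocks indexed by $(t_c,z_c,h_c)$. Fix one block.

Its rows are parametrized by $(u,\alpha,a)$ and its columns by $(v,\beta,b)$, where $u$ and $v$ run over the initial and final segments of paths through the type $t_c$. Every pair of a row and a column is linked by the path $uv$. Since $\sigma$ is injective on words of length $c$, distinct rows have distinct $i$. By Lemma \ref{lem.generic}(a) they have distinct positions $\xi_ig(u)h_c$ in $\Gamma$. The same holds for the columns, whose positions are $\eta_jg(v)^{-1}h_c$. The requirement that the pattern be $J$ is a condition on $u$, for $l\le c$, together with a condition on $v$, for $l>c$. Delete the rows and columns that violate it. What remains is a submatrix of $A$, multiplied entrywise by the three factors in \eqref{eq.m}.

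A unimodular kernel with at most $D$ distinct rows has Schur multiplier norm at most $\sqrt D$ on $L_\infty$, with any coefficients. Indeed, on each group of equal rows it acts as right multiplication by a diagonal unitary. The same is true with columns in place of rows. So the factor $\zeta_N^{\alpha\beta}$ costs at most $\sqrt N$. Up to unimodular functions of the row alone or of the column alone, the other two factors are
\[
 \prod_{l>\max(k,c)}\zeta_{d+1}^{-a_ls_l}\qquad\text{and}\qquad\prod_{l\le\min(k,c)}\zeta_{d+1}^{-b_ls_l}.
\]
The first has at most $d^{\,n-\max(k,c)}$ distinct columns, and the second at most $d^{\min(k,c)}$ distinct rows. The block therefore has norm at most $(L\,d^{-|k-c|})^{1/2}\|A\|_\infty$. Since $1/d\le\eps$, only the case $c=k$, $J\neq J_k$ remains. There, if the block is nonzero, the two counts improve to the numbers $D_2$ and $D_1$ of Lemma \ref{lem.count}, and $ND_1D_2\le\eps L$.
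\end{proof}

\begin{proposition}\label{prp.upper}
If $\eps$ is small enough in terms of $n$, $p$ and $q$, then
\[
 \|M_m\|_{(p)}\le4c_q^2\,(n+1)^{\frac1q}L^{\frac12-\frac1p}.
\]
\end{proposition}

\begin{proof}
Put $\eps_1=(n+1)^2\eps$. Suppose first that $J\ne J_k$. By Lemmas \ref{lem.free} and \ref{lem.cut}, $\Lambda_{\kappa_{k,J}}$ has norm at most $(\eps_1L)^{1/2}$ on $L_\infty$, hence at most $(\eps_1L)^{1/2-1/q}$ on $L_q$. Lemma \ref{lem.lift} and interpolation with $\|\kappa_{k,J}\|_{(2)}\le1$ give
\begin{equation}\label{eq.error}
 \|\kappa_{k,J}\|_{(p)}\le c_q^2\,(\eps_1L)^{\frac12-\frac1p}\qquad(J\ne J_k).
\end{equation}

It remains to bound $\kappa=\sum_k\kappa_{k,J_k}$. The patterns $J_k$ are distinct, so the summands have disjoint supports and $\kappa$ is itself admissible. Write $\Lambda_k=\Lambda_{\kappa_{k,J_k}}$. By Lemmas \ref{lem.free} and \ref{lem.cut} and by \eqref{eq.eps}, $\Lambda_k$ has norm at most $(1+n\sqrt\eps)\sqrt L\le2\sqrt L$ on $L_\infty$. So its norm on $L_q$ is at most $2L^{1/2-1/q}$. If $k\ne l$, every $c$ differs from $k$ or from $l$, and the same lemmas give
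\begin{align*}
 \|\Lambda_k(A)\Lambda_l(A')^*\|_2&\le\eps_1^{1/4}L^{1/2}\,\|A\|_4\|A'\|_4,\\
 \|\Lambda_k(A)\Lambda_l(A')^*\|_\infty&\le4L\,\|A\|_\infty\|A'\|_\infty .
\end{align*}
The same bounds hold for $\Lambda_k(A)^*\Lambda_l(A')$. Let $\|A\|_q\le1$ and $x_k=\Lambda_k(A)$. Bilinear interpolation gives
\[
 \|x_kx_l^*\|_{q/2},\ \|x_k^*x_l\|_{q/2}\le4\,\eps_1^{1/q}L^{1-2/q}\qquad(k\ne l).
\]
Since $\|\sum_kx_kx_k^*\|_{q/2}=\|[x_k^*x_l]_{k,l}\|_{q/2}$, we obtain
\begin{align*}
 \|\Lambda_\kappa(A)\|_q^2
 &\le\big\|[x_k^*x_l]_{k,l}\big\|_{q/2}+\sum_{k\ne l}\|x_kx_l^*\|_{q/2}\\
 &\le\Big(\sum_k\|x_k\|_q^q\Big)^{2/q}+\sum_{k\ne l}\big(\|x_k^*x_l\|_{q/2}+\|x_kx_l^*\|_{q/2}\big)\\
 &\le\big(4(n+1)^{2/q}+8(n+1)^2\eps_1^{1/q}\big)L^{1-2/q}.
\end{align*}
For small $\eps$ the last bracket is at most $9(n+1)^{2/q}$. Lemma \ref{lem.lift} then yields $\|\kappa\|_{(q)}\le3c_q^2(n+1)^{1/q}L^{1/2-1/q}$. Interpolating with $\|\kappa\|_{(2)}\le1$, we get
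\[
 \|\kappa\|_{(p)}\le3c_q^2\,(n+1)^{\frac1q}L^{\frac12-\frac1p}.
\]
There are fewer than $(n+1)2^n$ terms of the form \eqref{eq.error}. It is therefore enough to require in addition that $(n+1)2^n\eps_1^{1/2-1/p}\le1$.
\end{proof}

We can now state the main estimate and deduce the results of the introduction.

\begin{theorem}\label{thm.main}
Let $1<p<\infty$, $p\ne2$, and suppose that there is no equivariant unital positive map $\ell_\infty(\Gamma)\to\Zent(\M)$. For every $C$ there is a finitely supported $m:\Gamma\to\CC$ with
\[
 \big\|\Id\rtimes T_m:L_p(\M\rtimes_\theta\Gamma)\to L_p(\M\rtimes_\theta\Gamma)\big\|_\cb>C\,\|M_m\|_{(p)}.
\]
\end{theorem}

\begin{proof}
For $p>2$, choose an even $q>p$, then $n$, then $\eps$ as in \eqref{eq.eps} and Proposition \ref{prp.upper}, and carry out the construction. By Propositions \ref{prp.lower} and \ref{prp.upper}, the quotient of the two norms is at least $(n+1)^{1/p-1/q}/(8c_q^2)$. This tends to infinity with $n$. The case $p<2$ follows by duality, since both norms are unchanged when $(m,p)$ is replaced by $(\overline m,p')$.
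\end{proof}

\begin{proof}{\bf\,(of Theorem \ref{thm.A})}
The implication (i)$\Rightarrow$(ii) is \cite[Theorem 2.2]{GP18}, and (ii) gives (iii) with $C=1$. Theorem \ref{thm.main} gives (iii)$\Rightarrow$(iv), because $\|\Id_\M\otimes M_m\|_\cb\le\|M_m\|_{(p)}$.

Let $\Phi$ be as in (iv). Its composition with an invariant state is an invariant mean on $\Gamma$, and then every action of $\Gamma$ is amenable. For exact groups (iv)$\Rightarrow$(i) is known, see \cite{BEW20}, and the proof is short. Given $\mu$ as in \eqref{eq.exact}, put $\tilde\mu^x(k)=\Phi(h\mapsto\mu^h(k))(x)$ for $k\in R$. By positivity and equivariance, for almost every $x$,
\[
 \sum_{g\in K}\|g\tilde\mu^x-\tilde\mu^{gx}\|_1\le\Phi\Big(h\mapsto\sum_{g\in K}\|g\mu^h-\mu^{gh}\|_1\Big)(x)\le\delta .
\]
As $\delta$ is arbitrary, this gives \eqref{eq.amen}.
\end{proof}

\begin{proof}{\bf\,(of Corollary \ref{cor.B})}
For amenable groups the two c.b.\ norms agree by \cite{NR11}. Conversely, suppose that $T_m$ is c.b.\ whenever $M_m$ is. Both spaces of symbols are Banach spaces that embed contractively in $\ell_\infty(\Gamma)$. By the closed graph theorem, $\|T_m\|_\cb\le C\|M_m\|_\cb$ for some $C$. This inequality passes to subgroups. Indeed, extending a symbol by zero does not decrease $\|T_m\|_\cb$, and it preserves $\|M_m\|_\cb$ because the new kernel is block diagonal over the cosets. By Theorem \ref{thm.main} with $\M=\CC$, every countable subgroup of $\Gamma$ has an invariant mean. Hence $\Gamma$ is amenable.
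\end{proof}

\section{\bf Transference beyond amenable actions}\label{S4}

In this section $X$ is the locally compact space of nonempty subsets of $\Gamma$, with the product topology and the action $g\cdot E=Eg^{-1}$. The set $Y=\{E:e\in E\}$ is compact and open, and its translates cover $X$. A nonempty finite set $F\subset\Gamma$ defines an invariant measure
\[
 \nu_F=\frac1{|F|}\sum_{h\in\Gamma}\delta_{h\cdot F}.
\]
Since $h\cdot F\in Y$ iff $h\in F$, we have $\nu_F(Y)=1$. So every sequence $(\nu_{F_n})$ has a subsequence that converges on all compact open sets to an invariant Radon measure $\nu$ with $\nu(Y)=1$. We call such a measure a \emph{limit measure}. These are the Benjamini-Schramm limits of finite subsets of $\Gamma$. The sets $F_n$ are not required to be F{\o}lner sets.

\begin{proposition}\label{prp.limit}
If $\nu$ is a limit measure, condition {\rm(ii)} holds for $\M=L_\infty(X,\nu)$ and all $1\le p<\infty$.
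\end{proposition}

\begin{proof}
Let $\nu=\lim_n\nu_{F_n}$. Let $\mathcal D$ be the $\ast$-algebra of finite sums $x=\sum_ga_g\lambda_g$ whose coefficients are locally constant and compactly supported. Its image in $L_p(\M\rtimes\Gamma)$ is dense. The formula
\[
 \pi_n(a\lambda_g)\delta_h=a(gh\cdot F_n)\,\delta_{gh}
\]
defines a $\ast$-representation of $\mathcal D$ by finite rank operators on $\ell_2\Gamma$. It satisfies $\|\pi_n(x)\|\le\sum_g\sup|a_g|$ and
\[
 |F_n|^{-1}\Tr\,\pi_n(x)=\int a_e\,d\nu_{F_n}\longrightarrow\tau(x).
\]
Each $x\in\mathcal D$ satisfies $x=\1_Qx\1_Q$ for some compact open $Q$. Consider the spectral measures of $\pi_n(x^*x)$ on the range of $\pi_n(\1_Q)$, with respect to $|F_n|^{-1}\Tr$. They have a common compact support, and all their moments converge to those of $x^*x$ in the corner given by $\1_Q$. Hence $|F_n|^{-1/p}\|\pi_n(x)\|_p\to\|x\|_p$. The same argument applies to matrices over $\mathcal D$. So, for a free ultrafilter $\U$, the map
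\[
 j_p(x)=\big(|F_n|^{-1/p}\,\1_Y\otimes\pi_n(x)\big)_n^\U
\]
extends to a complete isometry. Finally $\pi_n(\Id\rtimes T_m)=M_m\pi_n$ on $\mathcal D$, which gives \eqref{eq.j}.
\end{proof}

The next proposition is close to Elek's theorem that uniform local amenability implies property A \cite{Ele19}. We give a direct proof of the form that we need.

\begin{proposition}\label{prp.exact}
If the action on $(X,\nu)$ is amenable for every limit measure $\nu$, then $\Gamma$ is exact.
\end{proposition}

\begin{proof}
Fix a nonempty finite symmetric set $K\subset\Gamma$ and $\eps>0$. We claim that there is a finite $R\subset\Gamma$ such that every nonempty finite $F\subset\Gamma$ admits a map $F\ni h\mapsto\mu_F^h\in\Prob(R)$ with
\begin{equation}\label{eq.U}
 \sum_{g\in K}\ \sum_{h\in F\cap g^{-1}F}\|g\mu_F^h-\mu_F^{gh}\|_1\le\eps|F| .
\end{equation}
Otherwise take finite sets $R_n$ increasing to $\Gamma$ and sets $F_n$ for which \eqref{eq.U} cannot be achieved with $R=R_n$. We may assume that $\nu_{F_n}\to\nu$. By \eqref{eq.amen} there is $\mu:Y\to\Prob(\Gamma)$ with
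\[
 \sum_{g\in K}\int_{Y\cap g^{-1}Y}\|g\mu^x-\mu^{gx}\|_1\,d\nu(x)<\eps .
\]
After an approximation in $L_1(Y;\ell_1\Gamma)$, we may assume that $\mu$ is locally constant with values in $\Prob(R)$ for a finite $R$. The inequality then holds with $\nu_{F_n}$ in place of $\nu$ for large $n$. So $h\mapsto\mu^{h\cdot F_n}$ satisfies \eqref{eq.U}, a contradiction.

Now let $w_0\in\Prob(\Gamma)$, let $C=2|K|$ and put $w=\sum_{k\ge0}C^{-k}\,\1_K^{*k}*w_0$. Then $w\ge w_0$, $\|w\|_1=2$, and $w(gh)\le Cw(h)$ for $g\in K$. For $t>0$ the set $F_t=\{w>t\}$ is finite. Given $T>1$, define
\[
 \mu^h=\frac1{\log T}\int_{w(h)/T}^{w(h)}\mu_{F_t}^h\,\frac{dt}t\ \in\Prob(R)
\]
if $w(h)>0$, and choose $\mu^h\in\Prob(R)$ arbitrarily otherwise. For $g\in K$, the intervals used for $h$ and $gh$ have a symmetric difference of $dt/t$-measure at most $2\log C$. On their intersection $1/t\le T/w(h)$. Hence
\[
 w(h)\|g\mu^h-\mu^{gh}\|_1\le\frac{2\log C}{\log T}\,w(h)+\frac T{\log T}\int_0^{\min\{w(h),w(gh)\}}\|g\mu_{F_t}^h-\mu_{F_t}^{gh}\|_1\,dt .
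\]
We sum over $g$ and $h$, and use \eqref{eq.U} and $\int_0^\infty|F_t|\,dt=2$. This gives
\[
 \sum_hw_0(h)\sum_{g\in K}\|g\mu^h-\mu^{gh}\|_1\le\delta:=\frac{4|K|\log C+2T\eps}{\log T}.
\]
The left side is affine in $w_0$. It is convex and continuous in $\mu$ on the compact convex set $\Prob(R)^\Gamma$, and $R$ does not depend on $w_0$. By the minimax theorem one $\mu$ works for every $w_0$, which is \eqref{eq.exact}. Choosing first $T$ large and then $\eps$ small makes $\delta$ arbitrarily small.
\end{proof}

\begin{proof}{\bf\,(of Theorem \ref{thm.C})}
If $\Gamma$ is not exact, Proposition \ref{prp.exact} gives a limit measure for which the action is not amenable. By Proposition \ref{prp.limit} this action satisfies (ii).
\end{proof}

\end{document}
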